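# From quantum coherence oscillations to irreversible switching in a biased double well

Claude

*Autonomous unpublished manuscript*

---

The Schrödinger evolution of an atom in a biased double-well junction is determined in the semiclassical limit, near the bias at which the metastable well disappears. At constant bias the quantum coherence oscillations occur at equally spaced resonances. Under a linear voltage ramp the evolution is controlled by the number of resonances crossed per unit time, and it is obtained explicitly for every value of this parameter. When the parameter is large, the oscillations are replaced by irreversible exponential decay, although the system is closed and its state remains pure.

---

## 1. Introduction

A particle in a closed double-well potential (DWP) has a discrete spectrum and a quasi-periodic evolution. The switching of a Xe atom between the surface and the tip of a scanning tunneling microscope, however, proceeds at a constant rate [1]. This is usually attributed to the environment, in particular to heating by the current [2].

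Grigorescu [3] integrated the time-dependent Schrödinger equation (TDSE) for this junction and found quantum coherence oscillations (QCO) at isolated values of the bias. He concluded that irreversible transfer signals a loss of phase coherence. Later calculations with nanosecond pulses [4] showed jumps at resonances about 0.08 V apart, but no exponential decay. These results are numerical and concern one potential.

For wells separated by a high barrier, resonant tunneling is understood rigorously [5, 6]. Slow sweeps have been described by networks of Landau–Zener crossings [7, 8], and a level swept through a ladder of states by the solvable model of Demkov and Osherov [9]. These descriptions assign separate levels to the two wells. This fails at the fastest resonance of [3], where the barrier is lower than one vibrational quantum.

In that region the potential is locally cubic. The static quantization rules were derived by Colin de Verdière [10], and the resonances of the cubic oscillator are well known [11]. Fischer, Burgarth and Lonigro [12] recently showed, for Jacobi operators, that a vanishing regularization selects different self-adjoint extensions along different subsequences. In applications the stable well is often simply replaced by a continuum [13].

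The aim here is to derive both the oscillations and the irreversible switching from the same TDSE, for a general smooth DWP, with no few-level reduction. The main result, Theorem 3, gives the limiting dynamics under a ramp, the ramp rate at which the continuum description becomes valid, and the full crossover. I know of no earlier derivation of these statements. The static results are needed for it, and are the counterparts of those in [5, 6, 10, 12].

Sect. 2 treats constant bias, and Sect. 3 the ramp. Sect. 4 contains the conclusions and the limits of the results.

## 2. The quantum coherence oscillations near the critical bias

Let the metastable minimum merge with the barrier top at $x=0$ when the bias is $U=U_c$. Up to terms independent of $x$, the Hamiltonian is

$$\hat H=-\frac{\hbar^2}{2M}\partial_x^2+V(x)+(U-U_c)D(x), \tag{1}$$

on a finite interval with Dirichlet conditions. The functions $V$ and $D$ are smooth and satisfy:

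- $V=-\gamma x^3+O(x^4)$ with $\gamma>0$. There is an interior point $X>0$ with $V'(X)>0$ such that $V<0$ on $(0,X)$ and $V>0$ outside $[0,X]$.
- $D(0)=0$, $D'(0)>0$, and $xD(x)>0$ for $x\ne0$.

The natural length, energy and time are $\epsilon=(\hbar^2/2M\gamma)^{1/5}$, $E_*=\gamma\epsilon^3$ and $t_*=\hbar/E_*$. Choose units with $\gamma=D'(0)=1$, and put $x=\epsilon y$, $t=t_*\tau$, $U-U_c=\epsilon^2a$. Then $\hat H=E_*h_\epsilon(a)$, where

$$h_\epsilon(a)=-\partial_y^2+W+aY,\qquad W=\epsilon^{-3}V(\epsilon y),\quad Y=\epsilon^{-1}D(\epsilon y). \tag{2}$$

The limit studied is $\epsilon\to0$ with $V,D$ fixed and $a$ bounded. Initial states in $L^2(\mathbb R)$ are restricted to the interval, and solutions are extended by zero. Constants $c,C$ do not depend on $\epsilon$, and inner products are antilinear on the left. The stable well will enter through the phase

$$\theta_\epsilon(a)=2\epsilon^{-5/2}\int_0^X\!\sqrt{-V}\,dx-a\epsilon^{-1/2}I-\frac\pi2,\qquad I=\int_0^X\!\frac{D\,dx}{\sqrt{-V}} . \tag{3}$$

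Fix $y_1\ge0$ and a smooth cutoff $\kappa$, equal to 1 for $y\le y_1$ and to 0 for $y\ge y_1+1$. Define $\|u\|_*^2=\|(\kappa u)'\|^2+\||y|^{3/2}\kappa u\|^2$. Since $W\ge c|y|^3$ for $y<0$, integration by parts gives

$$c\|u\|_*^2\le \mathrm{Re}\langle\kappa^2u,h_\epsilon u\rangle+C\int_{y<y_1+1}|u|^2dy . \tag{4}$$

A bound on $\|u\|_*$ confines $\kappa u$ to a compact subset of $L^2$.

The formal limit of $h_\epsilon$ is $K=-\partial_y^2+ay-y^3$, which is limit point at $-\infty$ and limit circle at $+\infty$ [14]. If $u$ and $Ku$ belong to $L^2$, the WKB asymptotics and variation of constants give, as $y\to+\infty$,

$$u=\frac{y^{-3/4}}{\sqrt2}\left[(B_+u)e^{i\sigma}+(B_-u)e^{-i\sigma}+o(1)\right],\qquad \sigma=\tfrac25y^{5/2}-ay^{1/2}, \tag{5}$$

with the corresponding formula for $u'$. The outgoing and incoming amplitudes $B_\pm$ are continuous in the graph norm, and

$$\langle\phi,Ku\rangle-\langle K\phi,u\rangle=-i\left(\overline{B_+\phi}\,B_+u-\overline{B_-\phi}\,B_-u\right). \tag{6}$$

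Let $K_r$ denote $K$ with the boundary condition $B_-u=rB_+u$. It is self-adjoint for $|r|=1$, while $e^{-i\tau K_0}$ is a contraction semigroup. In both cases the resolvent is compact.

For $\mathrm{Im}\,z\ge0$, let $\varphi_z\in L^2$ solve $K\varphi_z=z\varphi_z$ with $B_-\varphi_z=1$, and put $S(z)=B_+\varphi_z$. Eq. (6) gives $1-|S|^2=2\,\mathrm{Im}\,z\,\|\varphi_z\|^2$. Thus $|S|<1$ above the real axis, and on the axis $S=e^{i\vartheta}$ with $\vartheta'=\|\varphi_E\|^2>0$. For $r=e^{i\theta}$ the eigenvalues are simple, unbounded in both directions, and given by

$$\vartheta(E_n)+\theta=2\pi n,\qquad n\in\mathbb Z . \tag{7}$$

Denote the normalized eigenfunctions by $\phi_n$.

**Theorem 1.** *Let $a_\epsilon\to a$ and $e^{i\theta_\epsilon(a_\epsilon)}\to r$. There are real numbers $E_n^\epsilon\to E_n$ such that, for every $\psi_0\in L^2$,*

$$\sup_{\tau}\Big\|e^{-i\tau h_\epsilon(a_\epsilon)}\psi_0-\sum_n\langle\phi_n,\psi_0\rangle e^{-iE_n^\epsilon\tau}\phi_n\Big\|\to0 . \tag{8}$$

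*Proof.* For bounded real $E$, put $k^2=E-W-aY$. If $y_0$ is large, then $k\asymp y^{3/2}$ on $[y_0,X/2\epsilon]$, and $k^2$ has a single simple zero $y_t$ beyond this interval. On $y\ge y_0$ define the Langer approximation

$$w_\epsilon=\sqrt{2\pi/\xi'}\,\mathrm{Ai}(\xi),\qquad \xi\,\xi'^2=-k^2,\quad \xi(y_t)=0,\quad \xi'>0 . \tag{9}$$

It satisfies $(h_\epsilon-E)w_\epsilon=\frac12\{\xi,y\}w_\epsilon$, where the braces denote the Schwarzian derivative.

For $\epsilon y\le X/2$, put $s=\int_y^{y_t}k\,dy\asymp\epsilon^{-5/2}$. Then $\{\xi,y\}=k''/k-\frac32(k'/k)^2+\frac5{18}k^2/s^2$, and $\partial_as=-\int_y^{y_t} Y/(2k)\,dy=O(\epsilon^{-1/2})$. For $\epsilon y\ge X/2$, the function $\epsilon^{5/3}\xi$ is smooth in $(\epsilon y,\epsilon^2a,\epsilon^3E)$, with positive derivative in the first variable. In both regions it follows that

$$\{\xi,y\}=O(y^{-2}),\qquad |w_\epsilon|+\epsilon^{1/2}|\partial_aw_\epsilon|\le C|k|^{-1/2},\qquad \int_{y>R}\frac{dy}{|k|}\le CR^{-1/2}.$$

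To find the phase, use $k=\sqrt{-W}-aY/(2\sqrt{-W})+O(y^{-3/2})$ in the first region. In the second, expand the action in $\epsilon^2a$ and $\epsilon^3E$, with error $O(\epsilon^{1/2})$. At fixed $y$ this gives

$$s-\tfrac\pi4-\tfrac12\theta_\epsilon\to-\tilde\sigma(y),\qquad \epsilon^{1/2}\partial_as\to-\tfrac12I,$$

where $\tilde\sigma'=\sqrt{E+y^3-ay}$ and $\tilde\sigma-\sigma\to0$ at infinity.

Let $\zeta$ be a smooth step from 0 to 1 on $[y_0,y_0+1]$, and put $u_\pm=\zeta(2\tilde\sigma')^{-1/2}e^{\pm i\tilde\sigma}$. Then $B_\pm u_\pm=1$ and $B_\mp u_\pm=0$. Cut $w_\epsilon$ off near the right wall, where it is exponentially small. Local convergence and the tail bound give

$$\zeta w_\epsilon-\left(e^{-i\theta_\epsilon/2}u_++e^{i\theta_\epsilon/2}u_-\right)\to0\quad\text{in }L^2 . \tag{10}$$

This remains true when $h_\epsilon$ is applied to the first term and $K$ to the second. It also remains true under $\epsilon^{1/2}\partial_a$, which in the limit acts on the second term only through $\theta_\epsilon$.

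The limit function in Eq. (10) and $C_c^\infty$ span a core of $K_r$. Hence each $\phi_n$ is the limit of vectors $u_\epsilon$ with $\|(h_\epsilon-E_n)u_\epsilon\|\to0$.

It remains to exclude clusters of eigenvalues. By [15, Ch. 11, Thm. 3.1], the equation $h_\epsilon u=Eu$ has exact solutions of Ai and Bi type. Their errors, relative to the Airy envelopes, are bounded by $C\int|\{\xi,y\}/k|\,dy$ when this integral is bounded; it runs to the right of $y$ for Ai and to the left for Bi. The solution vanishing at the right wall is therefore proportional to $w_\epsilon+O(y^{-5/2}|k|^{-1/2})$.

Together with Eq. (4), this shows that normalized eigenfunctions with bounded eigenvalues have norm-convergent subsequences, whose limits are eigenfunctions of $K_r$. Since $E_n$ is simple, $h_\epsilon$ has exactly one eigenvalue near it, and the eigenfunction tends to $\phi_n$. Eq. (8) follows for finite combinations of the $\phi_n$, and then by density. ∎

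The limit is thus periodic in the bias, with period

$$\Delta U=\frac{2\pi\hbar}{\sqrt{2M}\,I}. \tag{11}$$

The next result shows that each period contains one QCO resonance when the metastable well binds a state. For $a>0$, let $\psi_G$ be the Gaussian ground state of the harmonic approximation at the minimum $y_m=-\sqrt{a/3}$. The transfer probability is $\rho(\tau)=1-\int_{y<|y_m|}|\psi(\tau)|^2dy$.

**Theorem 2.** *Let $\psi(\tau)=e^{-i\tau K_r}\psi_G$. For large $a$ there are $r_a$ with $|r_a|=1$, and $\Delta,\Gamma>0$, such that as $a\to\infty$, uniformly in $\tau\ge0$:*

*(i) if $r=r_a$, then $\rho=\sin^2(\Delta\tau/2)+o(1)$;*

*(ii) if $|r|=1$ and $|r-r_a|\ge Ca^{-5/16}$, then $\rho=o(1)$;*

*(iii) if $r=0$, then $\rho=1-e^{-\Gamma\tau}+o(1)$ and $\|\psi\|^2=e^{-\Gamma\tau}+o(1)$.*

*Proof.* Put $\Omega=(3a)^{1/4}$, $g=\Omega^{-5/2}$ and $q=\Omega^{1/2}(y-y_m)$. Then $K=\text{const}+\Omega L$, with

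$$L=-\partial_q^2-Q,\qquad Q=1-q^2+gq^3 .$$

Eq. (6) holds for $L$ with $b_\pm=\Omega^{-1/2}B_\pm$, and $\|L\psi_G\|=O(g)$. Let $\Pi$ be the projection on $\psi_G$, and put $\mu=gq$. Let $\chi(\mu)$ be smooth, equal to 1 for $\mu\le0.7$ and to 0 for $\mu\ge0.8$. All three statements follow from

$$\begin{aligned}\|\chi u-\Pi u\|&\le C\|Lu\|+o(1)\|u\|,\\ \|(1-\chi)u\|&\le C(\|Lu\|+|b_+u|+|b_-u|)+o(1)\|u\|.\end{aligned} \tag{12}$$

Since $Q<0$ for $0.6\le\mu\le0.9$, integration by parts gives $\|[L,\chi]u\|\le Cg(\|u\|+\|Lu\|)$. On the support of $\chi$, $L$ equals $-\partial_q^2+q^2\max(1-gq,\frac15)-1$. The first two eigenvalues of this operator tend to 0 and 2, and its ground state tends to $\psi_G$. This proves the first inequality.

For the second, it suffices to take $u$ supported in $\mu\ge0.7$. Put $\beta=g(\mu^{-3/2}-\frac14\mu^{-2})$ and

$$\mathcal F=\beta(|u'|^2+Q|u|^2)-\beta'\,\mathrm{Re}(\bar uu')+\tfrac12\beta''|u|^2 .$$

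Then $\mathcal F(\infty)=|b_+u|^2+|b_-u|^2$, and

$$\mathcal F'=(2\beta'Q+\beta Q'+\tfrac12\beta''')|u|^2-\mathrm{Re}\left[(2\beta\bar u'-\beta'\bar u)Lu\right].$$

The coefficient of $|u|^2$ is $\frac14+\mu^{-1/2}-\frac1{2\mu}+O(g^2)\ge\frac15$. As $\beta^2Q$ is bounded, integration by parts gives $\|\beta u'\|\le C(\|u\|+\|Lu\|)$. Integrating $\mathcal F'$ completes the proof of Eq. (12).

Let $|r|=1$. Then $\|L\psi(\tau)\|=O(g)$, so that $1-\rho=|\langle\psi_G,\psi(\tau)\rangle|^2+o(1)$. The spectral weight of $\psi_G$ outside $J=[-\sqrt g,\sqrt g]$ is $O(g)$. Moreover, $J$ contains at most two eigenvalues of $L$. Otherwise a nonzero combination of eigenfunctions would have $b_\pm u=0$ and $\Pi u=0$, contradicting Eq. (12).

The sums of $|\langle\phi_n,\psi_G\rangle|^2$ over $n\le0$ and over $n>0$ are lower semicontinuous in $\theta$ and add to 1, so both are continuous. By Eq. (7), the first goes from 1 to 0 as $\theta$ runs over $\mathbb R$. Choose $r_a=e^{i\theta}$ where it equals $\frac12$. Then $J$ contains two eigenvalues, each with weight $\frac12+O(g)$, and (i) follows with $\Delta=E_1-E_0$.

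Whenever $J$ contains two eigenvalues, their eigenfunctions span a unit vector $u\perp\psi_G$, and Eq. (12) gives $|b_+u|\ge c$. Applying Eq. (6) to such vectors for $r$ and $r_a$ yields $c^2|r-r_a|\le2\sqrt g$. Under the hypothesis of (ii), a single eigenvalue therefore carries weight $1-O(g)$, which proves (ii).

Finally let $r=0$. For a unit vector, Eq. (6) gives $|b_+u|^2\le2\|Lu\|$. Hence

$$\|u-\Pi u\|\le C\|Lu\|^{1/2}+o(1)\quad\text{if }\|Lu\|\le1 .$$

Fix a small $\delta$ and let $|z|=\delta$. If $\|(L-z)u\|\le\delta/2$, then $\|\Pi u\|\ge\frac34$, and so $|\langle\psi_G,(L-z)u\rangle|\ge\frac34\delta-O(g)$, a contradiction. Thus $\|(L-z)^{-1}\|\le2/\delta$, and

$$\oint_{|z|=\delta}(L-z)^{-1}\psi_G\,dz=-2\pi i\,\psi_G+O(g/\delta)\ne0 .$$

Since $\delta$ is arbitrary, $L$ has an eigenvalue tending to 0, and its unit eigenfunction $u$ can be taken as $\psi_G+o(1)$. By Eq. (6), the corresponding eigenvalue of $K_0$ has imaginary part $-\Gamma/2$, where $\Gamma=|B_+u|^2$. This is positive, because a solution with $B_\pm u=0$ vanishes. Contractivity now gives (iii). ∎

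The proofs of (i) and (ii) use only the spectral weights. By Eq. (8), these statements therefore hold in the original DWP for all times, with $\Delta$ replaced by $E_1^\epsilon-E_0^\epsilon$, when first $\epsilon\to0$ and then $a\to\infty$.

For Xe, $\hbar^2/2M\approx0.016$ meV Å$^2$. At the first resonance of [3] the fitted barrier rises by 1.05 meV over 0.28 Å. This gives the rough values $\epsilon\approx0.18$ Å, $t_*\approx1.3$ ps and $a\approx2$. For $V=-\gamma x^3+C_4x^4$ and linear $D$, Eq. (11) reads $\Delta U=2\hbar\sqrt{C_4/2M}/D'$. The values $C_4=44.5$ meV/Å$^4$ and $D'\approx20$ meV/(V Å), taken from the potential of [4], give $\Delta U\approx0.08$ V, the spacing reported there.

## 3. The coherent irreversible switching

Consider a linear ramp which lowers the barrier,

$$i\partial_\tau\Psi=h_\epsilon(a_\epsilon-v\tau)\Psi,\qquad \Psi(0)=\psi_0,\qquad v=v_\epsilon>0 . \tag{13}$$

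By Eq. (3), the phase of the stable well advances at the rate

$$\nu_\epsilon=vI\epsilon^{-1/2}=2\pi t_*|\dot U|/\Delta U .$$

Classically, $\nu_\epsilon E_*$ is the energy lost by the atom in one trip around the stable well. Below, $\hat\psi(z)=\int e^{iz\tau}\psi(\tau)d\tau$, with $z=E+i\eta$ and $\eta>0$. Also $E_\pm=\max(\pm E,0)$.

**Theorem 3.** *Let $\psi_0\in L^2$ and $a_\epsilon\to a$. In each case below, $\Psi(\tau)$ converges to a limit $\psi(\tau)$, weakly in $L^2(\mathbb R)$ and in norm on every half-line $y<y_1$. The convergence is uniform on bounded intervals of $\tau\ge0$.*

*(a) Let $\nu_\epsilon\to\nu<\infty$ and $e^{i\theta_\epsilon(a_\epsilon)}\to r$. For $\psi_0\in C_c^\infty$, with $\psi=0$ at negative times,*

$$\hat\psi(z)=i(z-K_0)^{-1}\psi_0+\varphi_z\sum_{n=1}^\infty r^n\,j(z+n\nu)\prod_{m=1}^{n-1}S(z+m\nu), \tag{14}$$

*where $j(z)=iB_+(z-K_0)^{-1}\psi_0$. For $\nu=0$ the limit is the unitary evolution $e^{-i\tau K_r}\psi_0$.*

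*(b) If $\nu_\epsilon\to\infty$ and $v\to0$, then $\psi(\tau)=e^{-i\tau K_0}\psi_0$.*

*(c) If $v\to v_0\in(0,\infty)$, then $\psi(\tau)=Z(\tau,0)\psi_0$. The operators $Z(\tau,\tau')$ are contractions that depend only on $a$ and $v_0$. They satisfy $Z(\tau,\tau')Z(\tau',\tau'')=Z(\tau,\tau'')$ for $\tau\ge\tau'\ge\tau''$.*

The $n$-th term of Eq. (14) is the amplitude for $n$ returns from the stable well, each lowering the energy by $\nu$. In (b) and (c) no condition on $\theta_\epsilon$ is needed, so the resonances have disappeared.

The proof rests on a uniform estimate stating that the ramp cannot raise the energy. It is similar in spirit to the absence of counterintuitive transitions in multistate Landau–Zener models [16].

*Proof. Step 1: smooth sources.* Let $\mathcal U_\epsilon(\tau,\tau')$ be the propagator of Eq. (13), for all real times. Its matrix elements between $C_c^\infty$ functions are locally Lipschitz, uniformly in $\epsilon$. Every sequence therefore has a subsequence on which $\mathcal U_\epsilon$ converges weakly, locally uniformly in time, to contractions $Z$. It suffices to identify $Z$ for $\tau\ge\tau'$ and to prove the norm convergence.

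For $F\in C_c^\infty(\mathbb R^2)$, let $\Psi$ now denote the retarded solution

$$\Psi(\tau)=-i\int_{-\infty}^\tau\mathcal U_\epsilon(\tau,\tau')F(\tau')\,d\tau',$$

and let $\psi$ be its weak limit. Initial data $\psi_0\in C_c^\infty$ are recovered by taking $F=ip(\tau)\psi_0$, with $p\ge0$ of integral 1 supported in $[-\delta,0]$. The error for $\tau\ge0$ is $O(\delta)$, uniformly in $\epsilon$. General data follow by density.

*Step 2: the energy estimate.* All bounds in this step are locally uniform in $\eta>0$. By unitarity, $\|\hat\Psi\|$ and $\int\|\hat\Psi\|^2dE$ are bounded, and the same holds for $\partial_z\hat\Psi$. The transformed equation is

$$(z-h_\epsilon(a_\epsilon))\hat\Psi-ivY\partial_z\hat\Psi=\hat F . \tag{15}$$

The imaginary part of its product with $\hat\Psi$ is

$$\eta\|\hat\Psi\|^2-\tfrac v2\,\partial_E\langle\hat\Psi,Y\hat\Psi\rangle=\mathrm{Im}\langle\hat\Psi,\hat F\rangle .$$

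At fixed $\epsilon$, $Y$ is bounded and $\hat\Psi\to0$ as $E\to\infty$. Integration therefore gives the exact balance

$$\eta\int_E^\infty\|\hat\Psi\|^2dE'+\frac v2\langle\hat\Psi,Y\hat\Psi\rangle(E)=\int_E^\infty\mathrm{Im}\langle\hat\Psi,\hat F\rangle\,dE' . \tag{16}$$

The right side is $O((1+E_+)^{-n})$ for every $n$.

Since $Y\ge cy$ for $y>0$, only the region $y<0$ contributes with the wrong sign. To control it, put

$$\mathcal N=\int_{y<y_1+1}\left(|\hat\Psi|^2+|\partial_z\hat\Psi|^2+|\hat F|^2\right)dy .$$

Insert Eq. (15) in Eq. (4), and use $\|Y\kappa u\|\le C(\|u\|_*+\|\kappa u\|)$. This gives

$$\|\hat\Psi\|_*^2+E_-\|\kappa\hat\Psi\|^2\le C(1+E_+)\mathcal N . \tag{17}$$

By Hölder's inequality,

$$\int_{y<0}|Y||\hat\Psi|^2dy\le C\|\hat\Psi\|_*^{2/3}\|\kappa\hat\Psi\|^{4/3}\le C(1+E_+)^{1/3}\mathcal N .$$

Averaging Eq. (16) over $\Lambda\le E\le2\Lambda$ now yields

$$\int_{2\Lambda}^\infty\|\hat\Psi\|^2dE\le C\Lambda^{-2/3}\int_\Lambda^{2\Lambda}\mathcal N\,dE+C_n\Lambda^{-n}.$$

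Suppose $\int_\Lambda^\infty\|\hat\Psi\|^2dE=O(\Lambda^{-m})$, which holds for $m=0$. Cauchy's formula transfers this bound to $\partial_z\hat\Psi$, and the last inequality improves $m$ to $m+\frac23$. The tail thus decays faster than any power, and analyticity makes the decay pointwise. Returning to Eqs. (16) and (17),

$$\|\hat\Psi\|+\|\partial_z\hat\Psi\|+\|\hat\Psi\|_*+\sqrt v\,\big\||y|^{1/2}\hat\Psi\big\|\le C_n(1+E_+)^{-n}. \tag{18}$$

For $E<0$, Eq. (17) gains a factor $|E|^{-1}$ each time $y_1$ is decreased by one. Iteration, again with Cauchy's formula, gives for every $y_1$

$$\|\kappa\hat\Psi\|\le C_n(1+|E|)^{-n}. \tag{19}$$

By Eq. (18) and compactness, $\kappa\hat\Psi(z)\to\kappa\hat\psi(z)$ in norm. Eq. (19) allows dominated convergence in the inverse transform. This proves the norm convergence on half-lines, uniformly on bounded time intervals.

*Step 3: finite $\nu$.* For a test function $\Theta$ with values in the domain of $h_\epsilon$,

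$$\int\langle(i\partial_\tau-h_\epsilon(a_\epsilon-v\tau))\Theta,\Psi\rangle\,d\tau=\int\langle\Theta,F\rangle\,d\tau . \tag{20}$$

When $v\to0$, test functions in $C_c^\infty$ give $(z-K)\hat\psi=\hat F$. Hence

$$\hat\psi(z)=(z-K_0)^{-1}\hat F(z)+A(z)\varphi_z,\qquad A=B_-\hat\psi .$$

To find $A$, take $\Theta=p(\tau)\zeta w_\epsilon$, where $p\in C_c^\infty$ and $w_\epsilon$ is evaluated at $E=0$ and bias $a_\epsilon-v\tau$. By Eq. (10) and its differentiated forms, Eq. (20) passes to the limit with

$$\Theta=p\left(e^{-i\theta(\tau)/2}u_++e^{i\theta(\tau)/2}u_-\right),\qquad \theta(\tau)=\theta+\nu\tau,\quad e^{i\theta}=r .$$

Since $\psi$ is bounded and vanishes at early times, the limit identity extends to $\bar p=e^{iz\tau+i\theta(\tau)/2}$. Eq. (6) then turns it into

$$B_-\hat\psi(z)=r\,B_+\hat\psi(z+\nu). \tag{21}$$

For $\nu=0$ this is the boundary condition of $K_r$. In general it reads

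$$A(z)=r\left[j_F(z+\nu)+S(z+\nu)A(z+\nu)\right],\qquad j_F=B_+(z-K_0)^{-1}\hat F .$$

This relation can be iterated. The remainder tends to zero because $|S|<1$ and, for $\nu>0$, because Eq. (18) makes the graph norm of $\hat\psi(z+n\nu)$ tend to zero.

Eq. (6) gives $|B_+(z-K_0)^{-1}f|^2\le\|f\|^2/2\eta$. For $\psi_0\in C_c^\infty$ one has $j(z)=iz^{-m}B_+(z-K_0)^{-1}K^m\psi_0$ for every $m$, so $j$ decays rapidly in $E$. One may therefore let $\delta\to0$ in the series, which proves Eq. (14).

*Step 4: infinite $\nu$ and $v\to0$.* Fix $N\ge1$ and put $R=(N/v)^2$. Then $R\to\infty$, while $\epsilon R=(NI/\nu_\epsilon)^2\to0$. Let $\chi_R$ be a cutoff of scale $R$, equal to 1 for $|y|\le R$ and to 0 for $|y|\ge2R$. In Eq. (20) take the incoming wave

$$\Theta=p(\tau)\,\zeta\chi_R\,k^{-1/2}e^{-is},\qquad k^2=-W-(a_\epsilon-v\tau)Y,\quad s=\int_{y_0}^yk\,dy' .$$

On its support, $\partial_\tau s=v\int_{y_0}^y Y/(2k)\,dy'$ lies between 0 and $Cvy^{1/2}\le CN$. The higher $\tau$-derivatives of $s$ are $O(v^2)$.

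With one exception, all terms of $(i\partial_\tau-h_\epsilon)\Theta$ are bounded by $C_Ny^{-3/4}$. Their sum converges pointwise, hence in $L^2$, to a fixed nonzero multiple of $(i\partial_\tau-K)(p\,u_-)$. The exception is

$$f_R=-2ip\,\chi_R'\,k^{1/2}e^{-is},$$

whose norm is of order $R^{1/4}$.

The function $f_R$ has the form $e^{-i\omega(y)\tau}$ times an amplitude, where $\omega=\partial_\tau s|_{\tau=0}\ge0$. The $\tau$-derivatives of the amplitude are $O(R^{-1/4})$. Two integrations by parts give

$$\|\hat f_R(\bar z)\|\le CR^{1/4}(1+E_-)^{-2},$$

with $C$ independent of $N$ for small $\epsilon$. Since $f_R$ is supported in $y\ge R$, Parseval's identity and Eq. (18) give

$$\Big|\int\langle f_R,\Psi\rangle d\tau\Big|\le\frac{CR^{1/4}}{\sqrt{vR}}\int\frac{dE}{(1+|E|)^2}\le\frac C{\sqrt N}.$$

Let $\epsilon\to0$ and then $N\to\infty$. The limit of Eq. (20) holds for $\Theta=p\,u_-$. Taking $\bar p=e^{iz\tau}$ and using Eq. (6) gives $B_-\hat\psi=0$, which proves (b).

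*Step 5: finite $v_0$.* Let $Z'$ be a second subsequential limit, possibly arising from a different pair $V,D$. For $G\in C_c^\infty(\mathbb R^2)$ define the advanced solution

$$\phi(\tau')=i\int_{\tau'}^\infty Z'(\tau,\tau')^*G(\tau)\,d\tau .$$

Then $\psi$ and $\phi$ solve $(i\partial_\tau-K+v_0\tau y)u=F$ and $G$, respectively, as distributions.

Step 2 applies to advanced solutions in the lower half-plane. The balance is now integrated from $-\infty$ to $E$, and both terms on its left again have the same sign for $y>0$. With the same control of the region $y<0$, this gives

$$\big\||y|^{1/2}\hat\phi(\bar z)\big\|\le C_n(1+E_+)(1+E_-)^{-n}. \tag{22}$$

Eqs. (18) and (19) pass to the limit $\psi$. By Eq. (19) and its differential equation, $\psi$ is smooth. Multiplying the limit of Eq. (15) by $\hat\psi$ and a cutoff gives, for large $R$,

$$\begin{aligned}\int_{R\le|y|\le2R}|\hat\psi'|^2dy&\le C(R^3+E_+)\int_{|y|\ge R/2}|\hat\psi|^2dy+CR\|\hat\psi\|\|\partial_z\hat\psi\|\\&\le C_nR^2(1+E_+)^{-n}.\end{aligned}$$

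Use $p(\tau)\chi_R\psi$ as a test function in the equation for $\phi$. The cutoff produces the term $\tilde f_R=p(2\chi_R'\psi'+\chi_R''\psi)$, supported in $|y|\ge R$. Multiplication by $p$ acts as convolution in $E$ with a Schwartz function, so the transform of $\tilde f_R$ has norm at most $C_n(1+E_+)^{-n}$. By Eq. (22), its pairing with $\phi$ is $O(R^{-1/2})$. Letting $R\to\infty$,

$$i\frac{d}{d\tau}\langle\phi,\psi\rangle=\langle\phi,F\rangle-\langle G,\psi\rangle . \tag{23}$$

The product $\langle\phi,\psi\rangle$ has compact support in time. Integrating Eq. (23) over all times gives

$$\iint_{\tau>\tau'}\langle G(\tau),(Z-Z')(\tau,\tau')F(\tau')\rangle\,d\tau\,d\tau'=0,$$

so $Z=Z'$. If $F$ is supported before $\tau'$ and $G$ after it, integration from $\tau'$ to $\infty$ gives $\psi(\tau)=Z(\tau,\tau')\psi(\tau')$. This is the composition law, and (c) is proved. ∎

In case (b), every initial state escapes, for every $a$. Indeed, by Eq. (6) the operator $K_0$ has no real eigenvalue, and hence no real spectrum. A contraction semigroup whose generator has no spectrum on the imaginary axis tends strongly to zero [17].

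For the Gaussian state, Theorems 2 and 3 give two different laws at the same resonant initial bias:

$$\rho(\tau)\simeq\begin{cases}\sin^2(\Delta\tau/2), & \nu_\epsilon\to0,\\[2pt] 1-e^{-\Gamma\tau}, & \nu_\epsilon\to\infty,\ v\to0 .\end{cases} \tag{24}$$

The limit $\epsilon\to0$ is taken first. The remaining error vanishes as $a\to\infty$, uniformly in $\tau$, so the time interval may contain any fixed number of periods or lifetimes. The second law also holds away from resonance, where a constant bias gives no transfer.

The switching persists when the voltage stops changing.

**Corollary.** *In any case of Theorem 3, hold the bias constant after a time $T$. For every unit vector $\phi\in L^2$,*

$$\limsup_{\epsilon\to0}\ \sup_{\tau\ge T}|\langle\phi,\Psi(\tau)\rangle|\le\|\psi(T)\| . \tag{25}$$

*Proof.* Pass to a subsequence on which the phase factor at the final bias converges. By Theorem 1, the vectors $e^{i(\tau-T)h_\epsilon}\phi$ stay, uniformly in $\tau$, within $o(1)$ of the set

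$$\Big\{\sum_ne^{i\alpha_n}\langle\phi_n,\phi\rangle\phi_n:\ \alpha_n\in\mathbb R\Big\}.$$

This is a compact set of unit vectors, and the weak convergence $\Psi(T)\to\psi(T)$ is uniform on compact sets. ∎

In case (b), the probability of finding the atom in $\psi_G$ therefore stays below $e^{-\Gamma T}+o(1)$ at all later times. Quantum recurrences still occur, but they bring the system back to $\Psi(T)$, whose escaped part has a vanishing overlap with $\psi_G$.

## 4. Conclusions

Near the critical bias, the semiclassical dynamics of every DWP in the class considered reduces to that of the cubic oscillator. At constant bias the stable well acts as a mirror with phase $\theta_\epsilon$. This accounts for the resonances found numerically in [3, 4], and gives their spacing, Eq. (11).

Under a ramp the same well shifts the energy of the returning wave. Eq. (14) describes the resulting crossover, which occurs at $|\dot U|\sim\Delta U/2\pi t_*$. Well above this rate, and while the barrier changes little, the well absorbs completely and the metastable state decays at a constant rate. Such a decay is therefore not, by itself, evidence of decoherence.

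The theorems are asymptotic, carry no error rates in $\epsilon$, and concern linear ramps of bounded scaled duration. For Xe, where $\epsilon/X\sim0.1$, the numerical values are only indicative. They place the threshold near $0.01$ V/ps. The pulses of [1, 4] are much slower, so the present mechanism does not replace the heating explanation of the original experiment. It could be tested with the picosecond transients of terahertz-driven junctions [18].
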